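\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tow}{tow}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\bit}{bit}
\newcommand{\exprpp}{\operatorname{Expr}_{\operatorname{pp}}}
\newcommand{\Adr}{\mathrm{Adr}}
\newcommand{\Pos}{\mathrm{Pos}}
\newcommand{\Star}{\mathrm{Star}}
\newcommand{\K}{\mathcal K}

\title{The price of definability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bodirsky, Pinsker, and Tsankov proved that primitive positive definability is decidable over every finitely bounded ordered homogeneous Ramsey structure with finite relational signature, and asked how many variables a definition may require. We show that there is no elementary bound. Over one such structure there is a single $4$-ary relation from which certain $k$-ary relations are primitive positive definable, but only with a number of variables that exceeds a tower of exponentials of height $k-1$. In contrast, the decision problem always lies in co-2NEXPTIME, and for our structure it is complete for this class. Finally, the Galois dual of the problem is undecidable over the same structure: no algorithm determines whether finitely many given canonical operations generate a certain fixed one.
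\end{abstract}

\maketitle

\section{Motivation and the Main Results}

There are two ways to settle whether a relation $R$ can be expressed in a structure $\Theta$. One can write down a definition of $R$, or one can exhibit an operation which preserves $\Theta$ and violates $R$. For primitive positive definitions in an $\omega$-categorical structure exactly one of the two is possible~\cite{BN}. Bodirsky, Pinsker, and Tsankov~\cite{BPT} used Ramsey theory to turn the search for the operation into a finite one. Their algorithm never sees a definition, and they left open how long a definition might have to be. We answer this question. We also determine the cost of the decision itself, and show that the corresponding question about operations has no algorithmic solution.

Let us fix the setting. A relational structure is \emph{homogeneous} iff every isomorphism between finite substructures extends to an automorphism. It is \emph{finitely bounded} iff the class of finite structures embedding into it is described by finitely many forbidden substructures. It is \emph{Ramsey} iff for all $A,B$ in this class and all $q\geq1$ there is a $C$ in the class such that every $q$-coloring of the copies of $A$ in $C$ is constant within some copy of $B$. We call a countably infinite structure $\Delta$ a \emph{base structure} iff it has these three properties and a finite relational signature containing a linear order. A \emph{reduct} of $\Delta$ is a structure on the same domain whose relations are first-order definable in $\Delta$.

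A formula is \emph{existential positive} iff it has the form $\exists y_1\ldots\exists y_n.\,\psi$, where $\psi$ is built from atomic formulas by conjunction and disjunction. It is \emph{primitive positive} iff no disjunction is used. Equality and the false formula count as atomic. For a reduct $\Gamma$ with finite signature, the problem $\exprpp(\Gamma)$ has as input quantifier-free formulas defining relations $R_0,\ldots,R_n$ in $\Gamma$. It asks whether $R_0$ has a primitive positive definition from $R_1,\ldots,R_n$. The main theorem of~\cite{BPT} is that $\exprpp(\Gamma)$ is decidable.

All our lower bounds hold over one base structure $\Delta_0$, with domain $D$, which is described in Section~\ref{sect:base}. Write $\tow(0)=1$ and $\tow(i+1)=2^{\tow(i)}$.

\begin{thm}\label{thm:long}
There is a $4$-ary relation $\rho$, quantifier-free definable in $\Delta_0$, with the following property. For every $k\geq2$ there is a $k$-ary relation $R_k$, defined in $\Delta_0$ by a quantifier-free formula of length polynomial in $k$, such that
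\begin{itemize}
\item $R_k$ has a primitive positive definition in $(D;\rho)$, and
\item every existential positive definition of $R_k$ in $(D;\rho)$ has more than $\tow(k-1)$ variables.
\end{itemize}
\end{thm}

Nothing of the kind happens on a finite domain of size $d$, where $d^{d^k}$ quantified variables always suffice; see~\cite{BK} for the study of short definitions there. Deciding whether a definition exists turns out to be far cheaper than writing it down.

\begin{thm}\label{thm:complexity}
For every finite signature reduct $\Gamma$ of a base structure, $\exprpp(\Gamma)$ is in co-2NEXPTIME. The problem $\exprpp(\Delta_0)$ is co-2NEXPTIME-complete.
\end{thm}

The closest earlier result is due to Willard~\cite{Willard}, who proved co-NEXPTIME-completeness for finite structures whose relations are given as lists of tuples.

We now turn from relations to operations. Let $\Delta$ be a base structure, and let $c_1,\ldots,c_m$ be finite tuples in $\Delta$. An $m$-ary operation $f$ is \emph{canonical over $c_1,\ldots,c_m$} iff for all tuples $x_1,\ldots,x_m$ of equal length, the type of $f(x_1,\ldots,x_m)$ depends only on the types of the $x_i$ in $(\Delta,c_i)$. Here $f$ is applied componentwise. By homogeneity, this dependence is determined by its restriction to tuples of bounded length. We take this restriction, together with the types of the $c_i$, as the finite description of $f$.

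A set $\mathcal F$ of operations \emph{generates} an operation $g$ iff on every finite set, $g$ agrees with some term built from $\mathcal F$ and $\Aut(\Delta)$. Canonical operations with the same description generate one another. Classifications of reducts consist to a large extent of proofs that certain canonical operations generate certain others~\cite{BP}. On finite domains the generation problem is decidable~\cite{BJS}, and after~\cite{BPT} one might hope to automate this step over base structures as well. That is impossible.

\begin{thm}\label{thm:generation}
There is a unary canonical operation $g$ on $\Delta_0$ such that the following problem is undecidable: given the descriptions of finitely many operations on $\Delta_0$, each canonical over finitely many constants, decide whether they generate $g$.
\end{thm}

Thus inclusion between closed clones containing $\Aut(\Delta_0)$ is decidable when the clones are given by relations, and undecidable when they are given by generators.

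We should say plainly what is not achieved here. The central open question of the area is the dichotomy conjecture for constraint satisfaction problems of reducts of finitely bounded homogeneous structures~\cite{BPP}. Our results neither prove nor refute it. They concern the reach of the algorithmic method of~\cite{BPT}, which has recently been extended in the positive direction to questions of interpretability by Feller and Pinsker~\cite{FP}.

Section~\ref{sect:base} introduces $\Delta_0$. Theorem~\ref{thm:generation} is proved in Section~\ref{sect:generation}, and Theorem~\ref{thm:long} in Section~\ref{sect:long}. Section~\ref{sect:algorithm} contains the proof of Theorem~\ref{thm:complexity}, together with an upper bound on the length of definitions. We close with open problems.

\section{The Base Structure}\label{sect:base}

The signature of $\Delta_0$ consists of a binary symbol $<$, a $4$-ary symbol $\preceq$, unary symbols $P,S,T,U_1,\ldots,U_d$, a binary symbol $E$, and a ternary symbol $H$. The number $d\geq3$ is a constant which is fixed in Section~\ref{sect:algorithm}.

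Let $\K$ be the class of finite structures $A$ in which $<$ is a linear order on $A$ and $\preceq$ is a linear preorder on the set $A^2$ of pairs. The remaining relations are arbitrary. We write $(x,s)\approx(y,t)$ iff both $(x,s)\preceq(y,t)$ and $(y,t)\preceq(x,s)$ hold.

The class $\K$ is defined by universal axioms in at most six variables, so it is finitely bounded. It also has amalgamation. Given $B_1,B_2\in\K$ intersecting in $A$, amalgamate the orders on points, and amalgamate the linear orders $B_1^2/{\approx}$ and $B_2^2/{\approx}$ over $A^2/{\approx}$. Put all remaining pairs into one new class, and take the unions of the other relations.

Let $\Delta_0$ be the Fra\"iss\'e limit of $\K$. Every countable structure whose finite substructures lie in $\K$ embeds into $\Delta_0$. Moreover, every extension in $\K$ of a finite substructure of $\Delta_0$ is realized over that substructure.

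\begin{lem}
$\Delta_0$ is a base structure.
\end{lem}

\begin{proof}
Only the Ramsey property remains. We use the theorem of Hubi\v cka and Ne\v set\v ril~\cite{HN} that the finite linearly ordered structures in any signature of relation and function symbols form a Ramsey class.

For $A\in\K$, let $A^*$ have as domain the disjoint union of $A$ and $A^2/{\approx}$, with a new predicate marking $A$. It carries the relations of $A$ other than $<$ and $\preceq$. Its order lists first $A$ according to $<$, and then the classes according to $\preceq$. It also has a binary function $F$, where $F(x,y)$ is the class of $(x,y)$ if $x,y\in A$, and is $x$ otherwise. Every embedding $A\to B$ extends to an embedding $A^*\to B^*$.

Given $A,B\in\K$ and $q\geq1$, let $C'$ be a Ramsey witness for $A^*$, $B^*$, and $q$. Let $C\in\K$ consist of the marked elements of $C'$, with pairs compared by their values under $F$. (If partial functions are allowed in $C'$, the pairs without a value form a least class.) Every embedding $A^*\to C'$ restricts to an embedding $A\to C$, and likewise for $B$. A coloring of the copies of $A$ in $C$ therefore induces a coloring of the copies of $A^*$ in $C'$, and a monochromatic copy of $B^*$ restricts to a monochromatic copy of $B$.
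\end{proof}

\section{Undecidability of Generation}\label{sect:generation}

We reduce from finite satisfiability for sentences
\[
\Phi=\forall z_1\ldots\forall z_k\exists y.\ \psi(z_1,\ldots,z_k,y),
\]
where $k\geq 1$ and $\psi$ is quantifier-free in the single binary symbol $E$. These sentences form the Kalm\'ar--Sur\'anyi class. It is a conservative reduction class~\cite[Chapter~3]{BGG}, so the existence of a nonempty finite model is undecidable.

Let $g$ be an embedding into $\Delta_0$ of the structure obtained from $\Delta_0$ by making $P$ true everywhere. Then $g$ is canonical. We think of the elements of $P$ as \emph{marked}, so $g$ marks every point and changes nothing else. Our generators will be able to mark all points of a finite set, provided that they can do so for certain smaller sets and that the set fails to satisfy $\Phi$.

For $u=(u_1,\ldots,u_k)\in D^k$ define a structure on $D^k$ as follows. The order $<$ is lexicographic. All relations other than $<$ and $P$ are pulled back along the projection to the first coordinate. Finally,
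\begin{equation}\label{eq:mark}
P(x_1,\ldots,x_k)\quad\text{iff}\quad
\neg\psi(u,x_1)\ \wedge\ \bigwedge_{i=1}^k\bigl(x_1=u_i\ \vee\ P(x_i)\bigr).
\end{equation}
The finite substructures of this structure lie in $\K$, so it has an embedding $f_u\colon D^k\to D$ into $\Delta_0$. The operation $f_u$ is canonical over the constants $u$ in its first argument, and its description can be computed from $\psi$ and the type of $u$. Let $\mathcal F_\Phi$ consist of one operation $f_u$ for each of the finitely many orbits of $k$-tuples. Theorem~\ref{thm:generation} follows from the next statement.

\begin{prop}
$\mathcal F_\Phi$ generates $g$ iff $\Phi$ has no nonempty finite model.
\end{prop}

\begin{proof}
Suppose that $M$ is a nonempty finite model of $\Phi$. Let $R$ be the set of tuples $(a_y)_{y\in M}$ such that $y\mapsto a_y$ embeds $M$ into $(D;E)$ and some $a_y$ is unmarked. This relation is nonempty, invariant under $\Aut(\Delta_0)$, and violated by $g$. It suffices to show that every $f_u$ preserves it.

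Let $a^1,\ldots,a^k\in R$, and set $b_y:=f_u(a^1_y,\ldots,a^k_y)$. The map $y\mapsto b_y$ embeds $M$ into $(D;E)$ because $y\mapsto a^1_y$ does. There are two cases.
\begin{itemize}
\item Some $u_i$ does not occur in $a^1$. Choose $y$ such that $a^i_y$ is unmarked. Then the $i$-th conjunct in~\eqref{eq:mark} fails, and $b_y$ is unmarked.
\item $u=(a^1_{z_1},\ldots,a^1_{z_k})$ for some $z_1,\ldots,z_k\in M$. Choose $y\in M$ with $\psi(z_1,\ldots,z_k,y)$. Then $\psi(u,a^1_y)$ holds, and again $b_y$ is unmarked.
\end{itemize}
Hence $(b_y)_{y\in M}\in R$.

Conversely, suppose that $\Phi$ has no nonempty finite model, and fix a finite $X\subseteq D$. Call a unary term over $\mathcal F_\Phi\cup\Aut(\Delta_0)$ \emph{faithful} iff its restriction to $X$ is an embedding with respect to all relations except possibly $P$. We show by induction on $|Y|$ that for every $Y\subseteq X$ there is a faithful term $t$ with $t(Y)\subseteq P$.

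For $Y=\emptyset$ take the identity. Otherwise $(Y;E)$ does not satisfy $\Phi$, so there are $z_1,\ldots,z_k\in Y$ with $\neg\psi(z_1,\ldots,z_k,y)$ for all $y\in Y$. By induction, choose faithful terms $t_i$ with $t_i(Y\setminus\{z_i\})\subseteq P$. After composing $t_1$ with an automorphism, we may assume that $f_u\in\mathcal F_\Phi$ for $u=(t_1(z_1),\ldots,t_1(z_k))$. Set
\[
t(x):=f_u(t_1(x),\ldots,t_k(x)).
\]
This term is faithful because $t_1$ is. Let $y\in Y$. Then $\neg\psi(u,t_1(y))$ holds. For each $i$, either $y=z_i$, and so $t_1(y)=u_i$, or else $t_i(y)$ is marked. By~\eqref{eq:mark}, $t(y)$ is marked. This completes the induction.

For $Y=X$, the map $t(x)\mapsto g(x)$ is an isomorphism between finite substructures of $\Delta_0$. It extends to an automorphism $\alpha$, and $\alpha\circ t$ agrees with $g$ on $X$.
\end{proof}

\section{Long Definitions}\label{sect:long}

The preorder on pairs allows a single element $x$ to stand for a word of any length, namely the sequence of classes of $(x,t_1),\ldots,(x,t_k)$ for parameters $t_1,\ldots,t_k$. We use this to force every definition of $R_k$ to contain a graph on such words which cannot be colored with eight colors.

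\subsection{Shift graphs}

For a finite set $A$ and $j\geq1$, let $W_j(A)$ be the following digraph. Its vertices are the words of length $j$ over $A$ in which consecutive letters differ. For $j=1$, any two distinct vertices are joined by an arc. For $j\geq2$, there is an arc from $v$ to $w$ iff $v_{i+1}=w_i$ for all $i<j$.

These digraphs contain the shift graphs of Erd\H os and Hajnal~\cite{EH}. The following lemma is classical; its second part is the color reduction of Cole and Vishkin~\cite{CV}. We include the proof to fix the constants.

\begin{lem}\label{lem:shift}
Let $k\geq2$.
\begin{itemize}
\item[(1)] If $A$ is large enough, then $W_k(A)$ is not $8$-colorable.
\item[(2)] If $|A|\leq k\cdot\tow(k-1)$, then $W_k(A)$ is $8$-colorable.
\end{itemize}
\end{lem}

\begin{proof}
(1) Order $A$, and view a coloring of the increasing words as a coloring of the $k$-element subsets of $A$. By Ramsey's theorem there is a monochromatic set of size $k+1$. Its first $k$ and its last $k$ elements form an arc.

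(2) Suppose that $\chi$ properly colors $W_j(A)$ by binary strings of length $b$. For a vertex $v$ of $W_{j+1}(A)$, let $v^-$ and $v^+$ be its prefix and suffix of length $j$. They form an arc of $W_j(A)$. Color $v$ by the first position $p$ at which $\chi(v^-)$ and $\chi(v^+)$ differ, together with the $p$-th bit of $\chi(v^-)$. If there is an arc from $v$ to $w$, then $v^+=w^-$. So if $v$ and $w$ receive the same position, they receive different bits. Hence $2b$ colors suffice for $W_{j+1}(A)$.

Set $n_0:=8$ and $n_{i+1}:=2^{n_i/2}$. If $|A|\leq n_{k-1}$, then $W_1(A)$ is $n_{k-1}$-colorable, and $k-1$ applications of the above show that $W_k(A)$ is $8$-colorable. It remains to estimate $n_{k-1}$. The inequality $n_i\geq4\tow(i)$ holds for $i=0,1$. It implies $n_{i+1}\geq\tow(i+1)^2$, and hence holds for all $i$. Therefore $n_{k-1}\geq\tow(k-1)^2\geq k\cdot\tow(k-1)$.
\end{proof}

\subsection{The relations}

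In this section, $\col(x)$ denotes the set of those predicates among $U_1,U_2,U_3$ which hold of $x$. There are thus eight colors. Define
\[
\sh(x,y,s,t)\ :\equiv\ s<t\ \wedge\ (x,t)\approx(y,s)\ \wedge\ (x,s)\not\approx(x,t)\ \wedge\ (y,s)\not\approx(y,t).
\]
Let $\rho(x,y,s,t)$ be the conjunction of $\sh(x,y,s,t)$ and the three implications
\begin{align}
S(s)&\rightarrow H(x,y,s),\label{eq:start}\\
H(x,y,s)\wedge E(s,t)&\rightarrow H(x,y,t),\label{eq:step}\\
H(x,y,s)\wedge E(s,t)\wedge T(t)&\rightarrow\col(x)\neq\col(y).\label{eq:end}
\end{align}
Call a tuple $(t_1,\ldots,t_k)$ \emph{active} iff there are $i<j$ such that
\[
S(t_i)\wedge E(t_i,t_{i+1})\wedge\cdots\wedge E(t_{j-1},t_j)\wedge T(t_j).
\]
Let $R_k$ be the set of strictly increasing $k$-tuples which are not active. It is defined by a quantifier-free formula of length polynomial in $k$. Theorem~\ref{thm:long} is the conjunction of the next two lemmas.

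\begin{lem}
$R_k$ has a primitive positive definition in $(D;\rho)$.
\end{lem}

\begin{proof}
Choose $A$ as in Lemma~\ref{lem:shift}(1), and introduce a variable $x_v$ for each vertex $v$ of $W_k(A)$. Let $\phi(t_1,\ldots,t_k)$ be obtained from
\[
\bigwedge_{v\to w}\ \bigwedge_{i<k}\rho(x_v,x_w,t_i,t_{i+1})
\]
by quantifying all $x_v$ existentially.

A tuple satisfying $\phi$ is strictly increasing. Suppose that it is active, as witnessed by $i<j$, and let $v\to w$ be an arc. By~\eqref{eq:start} and~\eqref{eq:step} we have $H(x_v,x_w,t_{j-1})$, and then~\eqref{eq:end} gives $\col(x_v)\neq\col(x_w)$. So $W_k(A)$ is $8$-colorable, a contradiction.

Conversely, let $(t_1,\ldots,t_k)\in R_k$. Extend the substructure on this tuple to a member of $\K$ by distinct new points $x_v$. Put the pairs $(x_v,t_i)$ into new classes, in such a way that $(x_v,t_i)\approx(x_w,t_j)$ iff $v_i=w_j$. Let $H(x_v,x_w,t_j)$ hold iff there is an $i\leq j$ such that $S(t_i)$ holds and $E(t_h,t_{h+1})$ holds for all $i\leq h<j$. Choose everything else arbitrarily.

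In every conjunct of $\phi$, the formulas $\sh$, \eqref{eq:start}, and~\eqref{eq:step} are now true. The premise of~\eqref{eq:end} is false because the tuple is not active. The extension is realized in $\Delta_0$ over the tuple, so $\phi$ holds.
\end{proof}

\begin{lem}
No existential positive formula with at most $\tow(k-1)$ variables defines $R_k$ in $(D;\rho)$.
\end{lem}

\begin{proof}
Suppose that $\phi$ is such a formula. Pick $a=(a_1,\ldots,a_k)\in R_k$. Let $X$ be the substructure of $\Delta_0$ consisting of $a$ and of witnesses for the quantifiers of $\phi$, so that $|X|\leq\tow(k-1)$.

Let $A$ be the set of $\approx$-classes of the pairs $(x,a_i)$ with $x\in X$ and $i\leq k$. By Lemma~\ref{lem:shift}(2), the digraph $W_k(A)$ has a proper $8$-coloring $\chi$. For $x\in X$, let $w(x)$ be the word formed by the classes of $(x,a_1),\ldots,(x,a_k)$.

Define $X'\in\K$ on the same set as $X$, keeping $<$ and $\preceq$, as follows.
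\begin{itemize}
\item $S=\{a_1\}$, $T=\{a_k\}$, and $E=\{(a_i,a_{i+1}):i<k\}$.
\item $H(x,y,s)$ holds iff $s=a_j$ for some $j$ such that $\sh(x,y,a_i,a_{i+1})$ holds for all $i<j$.
\item $\col(x)=\chi(w(x))$ whenever $w(x)$ is a vertex of $W_k(A)$.
\end{itemize}
All else is arbitrary.

We claim that every tuple $(x,y,s,t)$ satisfying $\sh$ satisfies $\rho$ in $X'$. Implication~\eqref{eq:start} holds because $H(x,y,a_1)$ is always true. If the premise of~\eqref{eq:step} holds, then $(s,t)=(a_j,a_{j+1})$ for some $j$, and $\sh(x,y,a_i,a_{i+1})$ holds for all $i\leq j$. This gives $H(x,y,t)$. If in addition $T(t)$ holds, then $j=k-1$. In that case $w(x)$ and $w(y)$ are vertices of $W_k(A)$ joined by an arc, and~\eqref{eq:end} follows.

Since $\sh$ has the same meaning in $X$ and in $X'$, an embedding $e$ of $X'$ into $\Delta_0$ preserves $\rho$ as a map from $X$ to $\Delta_0$. Hence $e(a)$ satisfies $\phi$. But $e(a)$ is active, so it does not belong to $R_k$.
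\end{proof}

\section{The Cost of the Algorithm}\label{sect:algorithm}

\subsection{Tables}

We first recall what the algorithm of~\cite{BPT} computes. Let $\Delta$ be a base structure. Fix an $\ell\geq3$ which exceeds the arities of its relations and the sizes of its forbidden substructures.

A \emph{table} over tuples $c_1,\ldots,c_m$ is a map which assigns an $\ell$-type of $\Delta$ to every sequence $(s_1,\ldots,s_m)$, where $s_i$ is an $\ell$-type of $(\Delta,c_i)$. It is required to commute with all substitutions of variables by variables. The tables are exactly the descriptions of operations which are canonical over $c_1,\ldots,c_m$, so each table acts on types of every length.

\begin{prop}[{\cite[Section~5]{BPT}}]\label{prop:tables}
Let $\Theta$ be a finite signature reduct of $\Delta$, and let $R$ be a nonempty relation definable in $\Delta$. Let $c_1,\ldots,c_m$ represent the $\Aut(\Delta)$-orbits contained in $R$. Then $R$ has no primitive positive definition in $\Theta$ iff there is a table over $c_1,\ldots,c_m$ which
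\begin{itemize}
\item[(1)] for each relation of $\Theta$, sends types of tuples in that relation to the type of a tuple in that relation, and
\item[(2)] sends the types of $c_1,\ldots,c_m$, each taken over itself, to the type of a tuple outside $R$.
\end{itemize}
\end{prop}

\subsection{Upper bounds}

A type of $j$-tuples in $\Delta$ is given by an equality pattern and a structure on at most $j$ points which omits the forbidden substructures. There are at most $2^{\mathrm{poly}(j)}$ such types, and they can be listed in time $2^{\mathrm{poly}(j)}$.

Consider an input of length $L$ for $\exprpp(\Gamma)$. Translate it into quantifier-free formulas over $\Delta$, which increases its length only by a constant factor. If $R_0$ is empty, accept. Otherwise $m\leq2^{\mathrm{poly}(L)}$, and for $p\leq\max(L,\ell)$ each structure $(\Delta,c_i)$ has at most $2^{\mathrm{poly}(L)}$ types of $p$-tuples. The number of sequences of $m$ such types is therefore at most $2^{2^{\mathrm{poly}(L)}}$.

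A nondeterministic machine can guess a table within this time. It can then check the substitution rule and conditions (1) and (2) by running through all these sequences. So the complement of $\exprpp(\Gamma)$ is in 2NEXPTIME, which is the first statement of Theorem~\ref{thm:complexity}.

The same tables bound the length of definitions. In the situation of Proposition~\ref{prop:tables}, let $p\geq\ell$ be at least the arity of every relation of $\Theta$. Choose finite sets $F_i$ which contain $c_i$ and realize all $p$-types of $(\Delta,c_i)$. By the Ramsey property of $(\Delta,c_i)$ and the product Ramsey lemma~\cite[Section~4]{BPT}, there are finite sets $S_i$ with the following property: every map from $S_1\times\cdots\times S_m$ to $\Delta$ is canonical over $c_1,\ldots,c_m$ on some $F_1'\times\cdots\times F_m'$, where $F_i'\subseteq S_i$ is a copy of $F_i$ over $c_i$.

\begin{prop}\label{prop:upper}
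If $R$ is primitive positive definable in $\Theta$, then it has such a definition with at most $|S_1|\cdots|S_m|$ quantified variables.
\end{prop}

\begin{proof}
Take a quantified variable for each element of $S_1\times\cdots\times S_m$, and list all atomic facts which hold among these elements in $\Theta^m$. Equate the $j$-th free variable with the variable for the element formed by the $j$-th entries of $c_1,\ldots,c_m$. The projections show that each $c_i$ satisfies this formula, and hence so does every tuple of $R$.

Conversely, suppose that a tuple $b$ satisfies the formula. The witnesses give a map from the product to $\Delta$ which preserves the relations of $\Theta$. On a suitable $F_1'\times\cdots\times F_m'$ it induces a table. This table satisfies (1), and sends the types of $c_1,\ldots,c_m$ to the type of $b$. Since $R$ is definable, (2) fails, and so $b\in R$.
\end{proof}

By Theorem~\ref{thm:long}, the Ramsey witnesses in this bound cannot be replaced by anything of elementary size.

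\subsection{Hardness}

Following Willard~\cite{Willard}, we reduce from a tiling problem and let the arguments of a polymorphism hold the binary digits of the coordinates of a cell. There are a finite set $\mathcal T$ of tiles and relations $V_1,V_2\subseteq\mathcal T^2$ for which the following problem is 2NEXPTIME-complete~\cite[Section~6.1]{BGG}. Given $w=w_0\ldots w_{n-1}\in\mathcal T^n$, set $m:=2^n$ and $N:=2^m$, and decide whether there is a \emph{tiling}. This is a map $\tau\colon\mathbb Z_N^2\to\mathcal T$ such that for all $p,q\in\mathbb Z_N$,
\[
(\tau(p,q),\tau(p+1,q))\in V_1\quad\text{and}\quad(\tau(p,q),\tau(p,q+1))\in V_2,
\]
and such that $\tau(p,0)=w_p$ for $p<n$. We write $\bit_i(p)$ for the coefficient of $2^i$ in $p$.

From now on, the \emph{color} of an element is the set of predicates among $U_1,\ldots,U_d$ which hold of it. Fix $d$ large enough that the following are available as distinct colors:
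\begin{itemize}
\item \emph{address colors} $a_0,a_1$ and \emph{position colors} $b_0,b_1$;
\item four \emph{cell colors}, identified with the elements of $\{0,1\}^2$;
\item the tiles, and two further colors $\star$ and $\circ$.
\end{itemize}

Let $x=(x_1,\ldots,x_n)$ and $y=(y_0,\ldots,y_n)$. The formula $\Adr(x)$ says that all entries of $x$ have address colors; they then spell a number $i<m$ in binary. The formula $\Pos(y)$ says that all entries of $y$ have position colors; they then spell a number $j<2m$. The formula $\Star(x)$ says that $x_1<\cdots<x_n$ and that all these elements have color $\star$.

For $x$ satisfying $\Adr$, let $\mathrm{step}_1(x,y,u,v)$ say that $\Pos(y)$ holds, that $u$ and $v$ have cell colors $(\alpha,\beta)$ and $(\alpha',\beta)$, and that
\[
(\alpha,\alpha')=(1,0)\ \text{ if } i<j,\qquad
(\alpha,\alpha')=(0,1)\ \text{ if } i=j,\qquad
\alpha=\alpha'\ \text{ if } i>j.
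\]
Define $\mathrm{step}_2$ in the same way, with the two coordinates of the cell colors exchanged. The point of this definition is the following. For $p,p'\in\mathbb Z_N$ we have $p'=p+1$ iff there is a $j<2m$ such that $(\bit_i(p),\bit_i(p'))$ satisfies the displayed condition for every $i<m$.

Let $\Theta_w$ have the unary relations $B_0,B_1$ of elements of color $b_0,b_1$, and the following relations for $e\in\{1,2\}$ and $p<n$:
\begin{align*}
\rho_e(x,y,u,v)\ :\equiv\ &\bigl(\Adr(x)\rightarrow\mathrm{step}_e(x,y,u,v)\bigr)\\
&\wedge\bigl(\Star(x)\wedge\Pos(y)\rightarrow\text{the pair of colors of }u,v\text{ is in }V_e\bigr),\\
\iota_p(x,u)\ :\equiv\ &\bigl(\Adr(x)\rightarrow u\text{ has color }(\bit_i(p),0)\bigr)\wedge\bigl(\Star(x)\rightarrow u\text{ has color }w_p\bigr).
\end{align*}
Let $R$ be defined by $\neg\Star(x)$. Quantifier-free formulas for all these relations can be written down in time polynomial in $n$. The next lemma therefore completes the proof of Theorem~\ref{thm:complexity}.

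\begin{lem}
$R$ is primitive positive definable in $\Theta_w$ iff there is no tiling.
\end{lem}

\begin{proof}
Suppose that there is no tiling. Take quantified variables $z_0,z_1$ and $u_{p,q}$ for $p,q\in\mathbb Z_N$. For $p\in\mathbb Z_N$, let $y^p$ be the tuple of variables from $\{z_0,z_1\}$ which spells the least $j$ with $\bit_j(p)=0$; for $p=N-1$ this is $j=m$. Consider the conjunction of $B_0(z_0)$, $B_1(z_1)$, the formulas $\iota_p(x,u_{p,0})$ for $p<n$, and all formulas
\[
\rho_1(x,y^p,u_{p,q},u_{p+1,q})\quad\text{and}\quad\rho_2(x,y^q,u_{p,q},u_{p,q+1}).
\]
If $\Star(x)$ holds, then the colors of any witnesses form a tiling, so there are no witnesses. If $\Adr(x)$ holds and $x$ spells $i$, then we obtain witnesses by giving $u_{p,q}$ the color $(\bit_i(p),\bit_i(q))$. In the remaining case all implications are vacuous. Hence the formula defines $R$.

Now let $\tau$ be a tiling. For each $i<m$, choose a tuple $c^i\in D^n$ which satisfies $\Adr$ and spells $i$. These tuples belong to $R$. The columns $\gamma_s:=(c^0_s,\ldots,c^{m-1}_s)$, for $1\leq s\leq n$, are distinct elements of $D^m$. Choose $f\colon D^m\to D$ as follows.
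\begin{itemize}
\item The values $f(\gamma_1)<\cdots<f(\gamma_n)$ have color $\star$.
\item If all entries of a column have color $b_e$, then so does its value.
\item If the $i$-th entry of a column has color $(\bit_i(p),\bit_i(q))$ for every $i<m$, then its value has color $\tau(p,q)$.
\item All other values have color $\circ$.
\end{itemize}
Then $f$ violates $R$ and preserves $B_0$ and $B_1$.

Apply $f$ to $m$ tuples from $\rho_e$ or from $\iota_p$. No value of $f$ has an address color, so the first implication holds for the result. Suppose that the premise of the second implication holds. Then the columns in the places of $x$ are exactly $\gamma_1,\ldots,\gamma_n$, so the $i$-th tuple satisfies $\Adr$ and spells $i$.

In the case of $\iota_p$, it follows that the column in the place of $u$ encodes the cell $(p,0)$, and its value has color $w_p$. In the case of $\rho_e$, the premise $\Pos$ implies that all $m$ tuples spell the same number $j$ in the places of $y$. Each of them satisfies $\mathrm{step}_e$, so the columns in the places of $u$ and $v$ encode consecutive cells in direction $e$. The colors of their values therefore form a pair in $V_e$.

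Thus $f$ preserves all relations of $\Theta_w$, and hence all relations with a primitive positive definition in $\Theta_w$. So $R$ has no such definition.
\end{proof}

\section{Discussion and Open Problems}

The three proofs use different parts of $\Delta_0$. Hardness in Theorem~\ref{thm:complexity} needs only the order and the unary predicates, so it already holds over the rationals with finitely many dense colors. Theorem~\ref{thm:generation} needs only $<$, $E$, and $P$. Theorem~\ref{thm:long}, on the other hand, relies on the comparison of pairs, and we do not know whether it has an analogue in binary signatures.

\begin{problem}
Is there an elementary bound on the number of variables in primitive positive definitions for reducts of $(\mathbb Q;<)$, or for reducts of the random graph?
\end{problem}

For each base structure the number of variables has a computable bound, since one can search for a definition once the algorithm has confirmed that there is one. We do not know how fast this bound can grow. By Proposition~\ref{prop:upper}, a positive answer to the next question would require a base structure with extremely large Ramsey numbers.

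\begin{problem}
Is there a base structure for which the number of variables has no primitive recursive bound?
\end{problem}

Finally, the generators in Section~\ref{sect:generation} have unbounded arity and make use of a generic binary relation.

\begin{problem}
Is generation decidable for unary canonical operations over a fixed base structure? Is it decidable for canonical operations of all arities over $(\mathbb Q;<)$?
\end{problem}

\end{document}
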